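\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Vector and axial-vector sum rules\\[1mm]
for the multichannel Quasilocal Quark Model}

\bigskip

{\bf Abstract}
\end{center}

{\small We determine which finite spectra of vector and axial-vector mesons
can be produced by the Quasilocal Quark Model (QQM) with an arbitrary number of
form factors. The masses and residues of three or more resonances are reproduced
exactly if and only if they obey the second Weinberg sum rule, give a negative
dimension-six term, and satisfy Witten's inequality strictly. It follows that the
QQM can fulfil any finite set of $V-A$ sum rules of the Operator Product Expansion
(OPE), including the fourth one, which fails in the two-channel model. The first
four sum rules are met with the experimental masses of
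$\rho,a_1,\rho',a_1'$.}\\

{\large\bf 1. Introduction}\\

A quark model which is meant to replace QCD at intermediate energies should agree
with the OPE~\cite{svz} of current correlators. The difference of the vector ($V$)
and axial-vector ($A$) correlators is well suited to such a test. It has no
perturbative part in the chiral limit, and each order of the OPE gives a Chiral
Symmetry Restoration (CSR) sum rule for meson masses and residues.

For the QQM~\cite{qqm}, a Nambu--Jona-Lasinio model with derivatives in the
vertices, this test was carried out in~\cite{aaa1,aaa2,aa} with two form factors
and in the leading-log approximation. Three $V-A$ sum rules were satisfied, and
the third one led to the splitting $m_{a_1'}-m_{\rho'}\approx60$~MeV. The fourth
sum rule failed. The later review~\cite{rev} retains only the first three.
Higher sum rules have been studied with finite sets of
poles~\cite{kr,fgr,mp} and with Regge towers~\cite{aaae,cgp}. In those works the
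masses and residues are parameters of an ansatz, and it is not asked whether a
four-fermion Lagrangian generates them.

In the present paper we solve this inverse problem for the QQM. The essential
condition turns out to be Witten's inequality~\cite{wit}, which QCD is known to
obey. Thus the failure of the fourth sum rule belongs to the two-channel
approximation and can be removed within the same family of Lagrangians.

We work in the chiral limit and in the isovector channel. The Euclidean Lagrangian
with $n\ge2$ form factors is
\begin{eqnarray}
{\cal L}&=&i\bar q\gamma_\mu\partial_\mu q+\frac{1}{4N_fN_c\Lambda^2}
\sum_{k,l=1}^{n}\Big\{a_{kl}\sum_{j=S,P}\bar qf_k\Gamma_jq\;\bar qf_l\Gamma_jq
\nonumber\\
&&+\,b_{kl}\sum_{j=V,A}\bar qf_k\Gamma_jq\;\bar qf_l\Gamma_jq\Big\}.
\label{lag}
\end{eqnarray}
Here $\Gamma_j$ are the usual spin-flavor matrices, with $S$ and $P$ standing for
scalar and pseudoscalar, and $\Lambda$ is the cutoff. The form factors
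$f_k(\tau)$, $\tau=-\partial^2/\Lambda^2$, are orthonormal on $[0,1]$ and span
the space ${\cal P}$ of real polynomials of degree less than $n$. The couplings
are expressed through arbitrary real symmetric matrices $\Delta,\bar\Delta$:
\begin{equation}
8\pi^2a^{-1}=1-\frac{\Delta}{\Lambda^2}\,,\qquad
16\pi^2b^{-1}=1-\frac43\frac{\bar\Delta}{\Lambda^2}\,.
\end{equation}
The scalar expectation values $\sigma_k$ determine the dynamic mass and the quark
condensate,
\begin{equation}
\label{cond}
M(\tau)=\sum_k\sigma_kf_k(\tau),\qquad M_0=M(0),\qquad
\langle\bar qq\rangle=-\frac{N_c\Lambda^2}{4\pi^2}\int_0^1M\,d\tau .
\end{equation}

The approximations are those of~\cite{aaa1,aaa2,aa}. One takes the large-$N_c$
limit, expands the quark loop to order $p^2$ and drops terms suppressed by
$1/\Lambda^2$. A logarithmically divergent loop whose vertices supply the
polynomial $\varphi(\tau)$ is then proportional to
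\begin{equation}
\label{J}
J[\varphi]=L\,\varphi(0)+\int_0^1\frac{\varphi(\tau)-\varphi(0)}{\tau}\,d\tau ,
\qquad L=\ln\frac{\Lambda^2}{M_0^2}\,.
\end{equation}
Put $\hat A_{kl}=J[f_kf_l]$ and $\hat C_{kl}=J[M^2f_kf_l]$. The inverse
propagators of the auxiliary fields (the transverse ones for $V,A$) are
proportional to $\hat Ap^2+\hat B^j$, with
\begin{equation}
\label{B}
\hat B^V=-2\bar\Delta,\quad \hat B^A=\hat B^V+6\hat C,\quad
\hat B^P=-2\Delta+2\hat C,\quad \hat B^S=\hat B^P+4\hat C .
\end{equation}
For $n=2$ the $V,A$ matrices are exactly Eqs.~(16)--(18) of~\cite{aa}.

The local current has the form factor $1=\sum_kc_kf_k$, where
$c_k=\int_0^1f_k\,d\tau$. One shifts the auxiliary field by the external source
and integrates it out. As in Eqs.~(44)--(48) of~\cite{aa}, the matrix
$16\pi^2b^{-1}$ in the source vertex is replaced by unity. In the normalization
of~\cite{aaa2} the resonance parts of the correlators are, for $j=V,A$,
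\begin{equation}
\label{cor}
\sum_i\frac{Z^j_i}{p^2+m_{j,i}^2}=
2Z_1\,c^T(\hat Ap^2+\hat B^j)^{-1}\hat A\,(\hat B^j)^{-1}c,\qquad
Z_1=\frac{3N_c\Lambda^4}{16\pi^2}\,.
\end{equation}
The correlator $\Pi^A$ also contains the pion pole $4f_\pi^2/p^2$. Its residue is
fixed by transversality, which is the first Weinberg sum rule
$4f_\pi^2=\sum Z^V_i-\sum Z^A_i$.

Below, ``the QQM'' means the model defined by Eqs.~(\ref{lag})--(\ref{cor}). We
make no further expansion in $1/L$.

\bigskip

{\large\bf 2. Sum rules from the multichannel QQM}\\

Let us first find when the forms $\hat A$ and $\hat C$ are positive. Denote by
$\ell_d(\tau)$ the Legendre polynomial of degree $d$ on $[0,1]$ with
$\ell_d(0)=1$. It is orthogonal to all polynomials of lower degree, and
\begin{equation}
\label{leg}
\int_0^1\frac{1-\ell_d}{\tau}\,d\tau=2h_d,\qquad h_d=1+\frac12+\dots+\frac1d\,.
\end{equation}
Any $\varphi$ of degree at most $d$ equals $\varphi(0)\ell_d+\tau\chi$ with
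$\deg\chi<d$. Orthogonality gives $J[\ell_d\,\tau\chi]=0$ and
$J[\ell_d^2]=J[\ell_d]=L-2h_d$, so that
\begin{equation}
J[\varphi^2]=(L-2h_d)\,\varphi(0)^2+\int_0^1\tau\chi^2d\tau .
\end{equation}
Hence $\hat A$ and $\hat C$ are positive definite if $L>2h_{2n-2}$. We call a
model {\it admissible} if this inequality holds and $\hat B^V>0$. Such a model
has neither ghosts nor tachyons in the $V,A$ channels.

The gap equation reads $\hat B^P\sigma=0$. Since $\Delta$ is free, any
$M\in{\cal P}$ can be made its solution: one takes $\hat B^P\ge0$ with $\sigma$ as
the only null direction. Then $\hat B^S>0$, and this vacuum is locally stable. We
may therefore regard $M$ and $\hat B^V$ as the independent parameters.

Equip ${\cal P}$ with the scalar product $(\varphi,\psi)=J[\varphi\psi]$. The
operators $H_j=\hat A^{-1}\hat B^j$ are symmetric with respect to it, and
\begin{equation}
\label{K}
H_A=H_V+K,\qquad (\varphi,K\psi)=6J[M^2\varphi\psi],\qquad K>0 .
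\end{equation}
The identity $J[\tau\varphi]=\int_0^1\varphi\,d\tau$ shows that $c_k=(\tau,f_k)$
and $(\tau,\tau)=1/2$. Thus, for all $n$ and $L$, the current is represented by
the unit vector $e=\sqrt2\,\tau$, and Eq.~(\ref{cor}) is equivalent to
\begin{equation}
\label{res}
\sum_i\frac{Z_i^jm_{j,i}^2}{z+m_{j,i}^2}=Z_1\left(e,(z+H_j)^{-1}e\right),
\qquad z=p^2 .
\end{equation}
Including the pion pole, one has $\Pi^V-\Pi^A=-W(z)/z$, where
\begin{equation}
\label{W}
W(z)=\sum_i\frac{Z_i^Vm_{V,i}^2}{z+m_{V,i}^2}
-\sum_i\frac{Z_i^Am_{A,i}^2}{z+m_{A,i}^2}\,,\qquad W(0)=4f_\pi^2 .
\end{equation}
In QCD, Witten's inequality~\cite{wit} states that the function
$-z(\Pi^V-\Pi^A)$ is nonnegative for $z\ge0$. The OPE, with logarithmic
corrections neglected and in the form used in~\cite{aaa2}, is
\begin{equation}
\label{ope}
\Pi^V-\Pi^A=\frac{\Delta_{V\!A}}{z^3}-\frac{m_0^2\Delta_{V\!A}}{z^4}+\dots,\qquad
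\Delta_{V\!A}=-16\pi\alpha_s\langle\bar qq\rangle^2,
\end{equation}
where $m_0^2=0.8\pm0.2$~GeV$^2$~\cite{iz}.

Let us expand Eq.~(\ref{res}) at large $z$. The second Weinberg sum rule holds
identically, both of its sides being equal to $Z_1$. The third and fourth sum
rules become
\begin{equation}
\label{sr3}
-\Delta_{V\!A}=Z_1(e,Ke)=12Z_1\int_0^1\tau M^2d\tau ,
\end{equation}
\begin{equation}
\label{sr4}
m_0^2=\frac{2(H_Ve,Ke)+(Ke,Ke)}{(e,Ke)}\,.
\end{equation}
In the leading-log solution of the two-channel model, $e$ is treated as the wave
function of both $\rho'$ and $a_1'$. Then $(e,Ke)=m_{a_1'}^2-m_{\rho'}^2$, and
Eq.~(\ref{sr4}) reduces to $m_0^2=m_{\rho'}^2+m_{a_1'}^2$. This is the relation
which fails. In general $e$ is not an eigenvector, and neither reduction is valid.

Equation~(\ref{sr3}) also shows how large the strong coupling has to be. Together
with Eq.~(\ref{cond}) it gives
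\begin{equation}
\label{als}
\alpha_s=\frac{9\pi}{4N_c}\,
\frac{\int_0^1\tau M^2d\tau}{\big(\int_0^1M\,d\tau\big)^2}\ \ge\
\frac{9\pi}{8N_ch_n}\,.
\end{equation}
Indeed, for $\chi=(1-\ell_n)/\tau\in{\cal P}$ one has $\int M=\int\tau\chi M$ and
$\int\tau\chi^2=\int\chi=2h_n$. The bound is the Cauchy--Schwarz inequality, and
it is attained at $M\propto\chi$. For $N_c=3$ the value $\alpha_s\approx0.9$
found in~\cite{aaa2} cannot be lowered below $\pi/4$ with two form factors, and
$\alpha_s\le0.6$ requires $n\ge4$.

We can now formulate the main result.

\medskip
\noindent{\bf Statement 1.} {\it Let finite sets of $V$ and $A$ poles be given,
with positive masses and positive residues, and with at least three poles in the
two channels together. An admissible QQM whose correlators have exactly these
poles and residues exists if and only if
\begin{itemize}
\item[\rm(i)] $\sum Z_i^Vm_{V,i}^2=\sum Z_i^Am_{A,i}^2$;
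\item[\rm(ii)] $\sum Z_i^Vm_{V,i}^4-\sum Z_i^Am_{A,i}^4<0$;
\item[\rm(iii)] $W(z)>0$ for all $z\ge0$.
\end{itemize}
The cutoff is fixed by equating the sum in {\rm(i)} to $Z_1$. There is a number
$\bar M>0$ such that $\int_0^1M\,d\tau$, and hence the quark condensate, can in
addition be given any value in $(0,\bar M)$. With this value fixed, one $n$ serves
for all sufficiently small $M_0>0$.}
\medskip

The model has $n$ states in each channel. Those which are not in the given sets
have exactly zero residues.

The necessity is immediate. Condition (i) follows from Eq.~(\ref{res}), and (ii)
from $K>0$. Since $H_A>H_V>0$, one has $(z+H_V)^{-1}>(z+H_A)^{-1}$ for $z\ge0$,
which gives (iii). The sufficiency is proved in the next two sections. We first
construct mass matrices with $H_A>H_V$ and then realize them by quark form
factors.

\bigskip

{\large\bf 3. Mass matrices from Witten's inequality}\\

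All measures in this section are positive and have finitely many atoms. Put
$G_\mu(z)=\int d\mu(x)/(z+x)$. We say that $\mu$ is the spectral measure of a
vector $e$ for a real symmetric matrix $H$ if $G_\mu(z)=(e,(z+H)^{-1}e)$. Fix an
interval $I=[t_-,t_+]$. We write $\mu\preceq\nu$ if $\mu$ and $\nu$ are the
spectral measures of one vector for matrices $H$ and $H'$ with
$t_-\le H\le H'\le t_+$.

\medskip
\noindent{\bf Statement 2.} {\it Let $\mu$ and $\nu$ have equal total weight and
have $N_V$ and $N_A$ atoms, all in the interior of $I$. Then $\mu\preceq\nu$ if
and only if
\begin{equation}
\label{gg}
G_\mu(z)\ge G_\nu(z)\qquad\mbox{for all real $z$ with } -z\notin I .
\end{equation}
The matrices can be taken of size at most $N_V+N_A-1$.}
\medskip

This is an analogue, for the ordering of matrices, of Strassen's coupling
theorem~\cite{str}. The necessity is the familiar monotonicity of the matrix
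inverse. In the proof of the converse, step (b) is the interlacing construction
from the theory of monotone matrix functions~\cite{low}, and step (d) is a
cancellation argument known for convex orderings (see, e.g.,~\cite{fr}).

\medskip
{\it (a) Properties of the ordering.} One has $\mu\preceq\mu$. Relations can be
added by taking direct sums, and multiplied by positive numbers by rescaling $e$.

The ordering is transitive. Let $(H_1,H_2,e)$ realize $\mu\preceq\omega$ and let
$(H_3,H_4,e')$ realize $\omega\preceq\nu$. The cyclic subspaces generated by $H_2$
from $e$ and by $H_3$ from $e'$ carry the same spectral measure. They can
therefore be identified, so that $e=e'$, $H_2=H_0\oplus F$ and
$H_3=H_0\oplus F'$. On the sum of the three spaces one has
$$
H_1\oplus F'\ \le\ H_0\oplus F\oplus F'\ \le\ H_4\oplus F,
$$
which realizes $\mu\preceq\nu$.

Any realization can be reduced in size. Let $U_V$ and $U_A$ be the cyclic
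subspaces generated from $e$ by $H$ and $H'$. Compress both matrices to
$U_V+U_A$. The inequalities are preserved. The spectral measures are preserved as
well, because each cyclic subspace is invariant under its own matrix. Both
subspaces contain $e$, so the new dimension is at most $N_V+N_A-1$.

\medskip
{\it (b) Splitting of rank one.} Take points $t_1<\dots<t_{2l}$ in $I$ and a real
polynomial $R$ with $\deg R\le l-1$. We claim that
\begin{equation}
\label{r1}
\frac{R(z)^2}{\prod_{i=1}^{2l}(z+t_i)}=G_\alpha(z)-G_\beta(z)
\qquad\mbox{for some }\alpha\preceq\beta .
\end{equation}
Let $D_1=\prod_i(z+t_{2i-1})$ and $D_2=\prod_i(z+t_{2i})$. Their zeros alternate,
so the residues of $D_2/D_1$ are positive:
$$
\frac{D_2}{D_1}=1+\sum_{i=1}^l\frac{v_i^2}{z+t_{2i-1}}\,,\qquad v_i\ne0 .
$$
Put $H={\rm diag}(t_1,t_3,\dots,t_{2l-1})$ and $H'=H+vv^T$. Then
$\det(z+H')=D_2$, so $t_-\le H\le H'\le t_+$. Choose the components of $e$ so that
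$\sum_ie_iv_i/(z+t_{2i-1})=R/D_1$. The formula for the inverse of a rank-one
perturbation gives
$$
\left(e,\left[(z+H)^{-1}-(z+H')^{-1}\right]e\right)
=\frac{(R/D_1)^2}{D_2/D_1}=\frac{R^2}{D_1D_2}\,,
$$
as claimed.

\medskip
{\it (c) Decomposition of the difference.} We may assume $\mu\ne\nu$. Let the
atoms of $\mu$ and $\nu$ occupy $q$ points in all, and let $D$ be the product of
the corresponding factors $z+x$. The total weights are equal, so
$G_\mu-G_\nu=P/D$ with $\deg P\le q-2$.

The variable $u=(z+t_-)/(z+t_+)$ maps the region $-z\notin I$ onto the half-line
$u>0$ with the point $u=1$ removed. The function $P(z)/(z+t_+)^{q-2}$ is a
polynomial in $u$ of degree at most $q-2$. By Eq.~(\ref{gg}) it is nonnegative for
$u\ge0$, because $D$ and $(z+t_+)^{q-2}$ have the same sign in this region. A
polynomial which is nonnegative on the half-line is a finite sum of squares and
of squares multiplied by $u$, with no term exceeding its own degree
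\cite[\S1.21]{sz}. Returning to $z$, we find that $P$ is a sum of terms
$ER_0^2$, where
$$
E=(z+t_-)^j(z+t_+)^{j'},\qquad j,j'\in\{0,1\},
$$
$$
q+j+j'=2l\ \mbox{ is even},\qquad 2\deg R_0\le q-2-j-j'.
$$
Now $ER_0^2/D=(ER_0)^2/(ED)$. The denominator $ED$ has $2l$ simple zeros, and
$\deg(ER_0)\le l-1$. So each term is of the form~(\ref{r1}). Adding them, we
obtain $\mu-\nu=\alpha-\beta$ with $\alpha\preceq\beta$, and therefore
\begin{equation}
\label{cat}
\mu+\beta=\nu+\alpha\ \preceq\ \nu+\beta .
\end{equation}

\medskip
{\it (d) Removal of the common part.} Start from $N\mu+\beta$ and use
Eq.~(\ref{cat}) to replace the $N$ copies of $\mu$ by $\nu$ one at a time. By (a)
this gives $N\mu+\beta\preceq N\nu+\beta$, that is,
$$
\mu+\beta/N\ \preceq\ \nu+\beta/N .
$$
The number of atoms does not depend on $N$. By (a), these relations have
realizations of bounded size. The matrices and vectors are bounded too, so a
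subsequence converges as $N\to\infty$. Its limit realizes $\mu\preceq\nu$. One
more compression gives the stated size, and Statement~2 is proved.

\medskip
Let us apply this to the data of Statement~1. Let $\mu$ and $\nu$ have atoms at
$m_{V,i}^2$ and $m_{A,i}^2$, with weights $Z_i^Vm_{V,i}^2/Z_1$ and
$Z_i^Am_{A,i}^2/Z_1$. By (i) both have unit total weight, and
$W=Z_1(G_\mu-G_\nu)$. By (ii), $z^2W(z)$ has a positive limit as $z\to\pm\infty$.
In view of (iii), we can choose $t_->0$ so small and $t_+$ so large that all atoms
are interior to $I$ and $(t_+^2+z^2)W(z)$ is bounded below by a positive constant
for $-z\notin I$.

A shift of all atoms of $\nu$ down by a small $\eta>0$ changes this function by
${\cal O}(\eta)$, uniformly in that region. So Statement~2 applies to $\mu$ and
the shifted measure. Adding $\eta$ to the resulting $H'$, we obtain a Euclidean
space ${\cal E}$, a unit vector $e_0$ and matrices
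\begin{equation}
\label{h0}
H_V^0>0,\qquad K_0=H_A^0-H_V^0>0,
\end{equation}
for which $e_0$ has the spectral measures $\mu$ and $\nu$.

We shall also need the two cyclic subspaces to be in general position:
\begin{equation}
\label{gen}
U_V\cap U_A={\mathbb R}e_0 .
\end{equation}
To arrange this, add to ${\cal E}$ a second copy of $e_0^\perp$. Extend $H_V^0$
and $H_A^0$ to it by constants $T_V$ and $T_A$ with $T_A>T_V>0$. Let $O_\theta$ be
the rotation which fixes $e_0$ and turns each $\xi\perp e_0$ by the angle $\theta$
towards its copy. Replace $H_A^0$ by $O_\theta H_A^0O_\theta^{-1}$. The spectral
measures do not change, and Eq.~(\ref{h0}) remains true for small $\theta>0$. The
rotated $U_A$ meets the original space only along $e_0$, which gives
Eq.~(\ref{gen}). From now on ${\cal E}$, $H_V^0$, $H_A^0$ and $K_0$ refer to this
enlarged realization.

Note that $e_0$ is not an eigenvector of $K_0$. Otherwise $H_A^0e_0$ would lie in
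$U_V\cap U_A$. Then $e_0$ would be an eigenvector of both mass matrices, and there
would be only two poles.

\bigskip

{\large\bf 4. Quark model from the mass matrices}\\

In the QQM the operator $H_V$ is arbitrary, but $K$ is fixed by the single
polynomial $M$, and the current vector is always $\sqrt2\,\tau$. We now show that
this structure can accommodate the matrices just found.

\medskip
{\it (a) The dynamic mass.} Let the spectral measure of $e_0$ for $K_0$ have atoms
$\lambda_1>\dots>\lambda_s>0$ with weights $w_1,\dots,w_s$. We have seen that
$s\ge2$. Put $\tau_0=0$ and $\tau_i=(w_1+\dots+w_i)^{1/2}$. The step function
equal to $\sqrt{\lambda_i/6}$ on $(\tau_{i-1},\tau_i)$ satisfies
\begin{equation}
\label{mom}
\int_0^12\tau\,(6M^2)^j\,d\tau=\sum_iw_i\lambda_i^j=(e_0,K_0^je_0),
\qquad j=1,\dots,2s-1 .
\end{equation}
Its integral is
\begin{equation}
\label{mbar}
\bar M=\sum_{i=1}^s(\tau_i-\tau_{i-1})\sqrt{\lambda_i/6}\,.
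\end{equation}
Reversing the sign of this function for $\tau>\tau_*$ preserves Eq.~(\ref{mom}).
A suitable $\tau_*$ gives $\int M\,d\tau$ any prescribed value in $(0,\bar M)$.

We have to replace the step function by a polynomial without changing these $2s$
integrals. Collect them into a vector $y[M]\in{\mathbb R}^{2s}$, and call its
required value $y_0$. The Jacobian of the map from
$(w_1,\dots,w_{s-1},\lambda_1,\dots,\lambda_s)$ to the moments~(\ref{mom}) is, up
to sign, $\prod w_i$ times a confluent Vandermonde determinant, so it is nonzero.
Also, $\int M\,d\tau$ is continuous and strictly increasing in $\tau_*$. Hence, for
$y$ in a small closed ball ${\cal B}$ centered at $y_0$, there are uniformly
bounded step functions $M_y$ with $y[M_y]=y$ which depend continuously on $y$ in
$L^1$.

Fix $M_*>0$ such that $6M_*^2$ exceeds all eigenvalues of $K_0$. For
$0\le M_0\le M_*$ define
\begin{equation}
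\widetilde M_y(\tau)=\sum_{i=0}^d\beta_i\binom{d}{i}\tau^i(1-\tau)^{d-i}.
\end{equation}
Here $\beta_0=M_0$, $\beta_d=-M_*$, and every other $\beta_i$ is the mean value of
$M_y$ on $[\frac{i}{d+1},\frac{i+1}{d+1}]$. If $\beta_0$ and $\beta_d$ were mean
values too, this would be the Kantorovich polynomial of $M_y$. The Kantorovich
operators are contractions in $L^1$ and converge strongly to the identity
\cite[\S2.1]{lor}, hence uniformly on the compact family $\{M_y\}$. Our two end
coefficients add only ${\cal O}(1/d)$ in $L^1$. All the functions involved are
uniformly bounded. Therefore $y[\widetilde M_y]-y\to0$ as $d\to\infty$, uniformly
in $y\in{\cal B}$ and in $M_0$.

For a fixed large $d$, the continuous map $y\mapsto y_0+y-y[\widetilde M_y]$ thus
sends ${\cal B}$ into itself. At a fixed point, which exists by Brouwer's theorem,
$y[\widetilde M_y]=y_0$. We take $M=\widetilde M_y$. This polynomial satisfies
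Eq.~(\ref{mom}) exactly and has the prescribed integral. Moreover $M(0)=M_0$ and
$M(1)=-M_*$. As $M_0$ varies, $M$ stays in a compact set ${\cal M}$ of polynomials
of degree at most $d$ with $M(0)\ge0$ and $M(1)=-M_*$.

\medskip
{\it (b) The wave functions.} Put $X=6M^2$ and
$[g,g']=\int_0^12\tau gg'\,d\tau$. For $\varphi=\sqrt2\,\tau g$ and
$\varphi'=\sqrt2\,\tau g'$ the logarithm in Eq.~(\ref{J}) drops out:
\begin{equation}
\label{iso}
J[\varphi\varphi']=[g,g'],\qquad 6J[M^2\varphi\varphi']=[g,Xg'] .
\end{equation}
We shall map ${\cal E}$ isometrically to polynomials $g$ in such a way that the
quadratic form of $K_0$ becomes $[g,Xg]$.

On the cyclic subspace of $K_0$ generated by $e_0$, send $K_0^je_0$ to $X^j$ for
$j=0,\dots,s-1$. Both the scalar product and the quadratic form involve only
moments of order at most $2s-1$. They are preserved by Eq.~(\ref{mom}).

On the orthogonal complement choose an orthonormal eigenbasis of $K_0$. Let
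$r=\dim{\cal E}$, and let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme
eigenvalues of $K_0$. Since $M$ vanishes somewhere on $[0,1]$ and
$M(1)=-M_*$, we have $X<\lambda_{\min}$ on one interval and $X>\lambda_{\max}$ on
another. Take $2r$ continuous functions with disjoint supports in each of these
intervals and approximate them by polynomials. This gives $2r$-dimensional spaces
of polynomials $Y_-$ and $Y_+$, on which the ratio $[g,Xg]/[g,g]$ is below
$\lambda_{\min}$ and above $\lambda_{\max}$ respectively. The inequalities survive
small changes of $M$. Since ${\cal M}$ is compact, the degrees in $Y_\pm$ can be
bounded independently of $M_0$.

Treat the remaining eigenvectors in turn. The image $g$ of the next one must obey
$[g,g']=[g,Xg']=0$ for all the images $g'$ already chosen. These are at most
$2r-2$ linear conditions, so they have nonzero solutions $g_-\in Y_-$ and
$g_+\in Y_+$. The two are linearly independent. On the segment between them the
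ratio $[g,Xg]/[g,g]$ takes every value in $[\lambda_{\min},\lambda_{\max}]$. We
pick the point at which it equals the required eigenvalue, and normalize.

Now choose $n$ so large that ${\cal P}$ contains $M$ and all the polynomials
$\sqrt2\,\tau g$ obtained. This $n$ does not depend on $M_0$. Next take $M_0$ so
small that $L>2h_{2n-2}$. By Eq.~(\ref{iso}) we can identify ${\cal E}$ with a
subspace of ${\cal P}$ and $e_0$ with $e$, and the compression of $K$ to
${\cal E}$ is $K_0$. Since $s\ge2$, the polynomial $Xe$ belongs to ${\cal E}$, and
Eq.~(\ref{K}) gives $Ke=Xe$. So, with respect to
${\cal P}={\cal E}\oplus{\cal E}^\perp$,
\begin{equation}
K=\begin{pmatrix}K_0&Q^T\\Q&K_\perp\end{pmatrix},\qquad Qe=0 .
\end{equation}

\medskip
{\it (c) The coupling constants.} The block $Q$ mixes our states with the rest of
${\cal P}$, and it must be compensated. By Eq.~(\ref{gen}) and $Qe=0$, there is a
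linear map $Q_V:{\cal E}\to{\cal E}^\perp$ which vanishes on $U_V$ and equals $-Q$
on $U_A$. Define
\begin{equation}
H_V=\begin{pmatrix}H_V^0&Q_V^T\\Q_V&T\end{pmatrix},\qquad
H_A=H_V+K=\begin{pmatrix}H_A^0&(Q_V+Q)^T\\Q_V+Q&T+K_\perp\end{pmatrix}.
\end{equation}
The constant $T$ is taken large enough to ensure $H_V>0$. Then $H_V$ acts on $U_V$
as $H_V^0$, and $H_A$ acts on $U_A$ as $H_A^0$. Consequently the spectral measures
of $e$ are exactly $\mu$ and $\nu$. The couplings
\begin{equation}
\bar\Delta_{kl}=-\tfrac12\,(f_k,H_Vf_l),
\end{equation}
with $\Delta$ chosen as in Section~2, define an admissible QQM. By
Eq.~(\ref{res}) it has the given poles and residues. This completes the proof of
Statement~1.

\medskip
The smallness of $M_0$ was needed only for the positivity of $J$, and it can be
avoided in two ways. First, if only the masses and the ratios of residues are
prescribed, one may keep any $M_0$ and take $\Lambda$ large, with $n$ and $M$
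unchanged. Second, one may replace Eq.~(\ref{J}) by
$J[\varphi]=\int_0^1\varphi\,d\tau/(\tau+\epsilon)$ with
$\epsilon=M_0^2/\Lambda^2$. For a fixed $\varphi$ this changes only terms of order
$\epsilon\ln\epsilon$, which are of the kind already dropped. The new functional
is positive for every $n$. One has $e\propto\tau+\epsilon$, and $Z_1$ acquires the
factor $1+2\epsilon$. The proof goes through with the weight $2\tau$ replaced by
$2(\tau+\epsilon)/(1+2\epsilon)$, so in this version $M_0>0$ is arbitrary.

\bigskip

{\large\bf 5. Mass spectrum from QQM with account of higher sum rules}\\

Consider $N$ pairs of resonances with alternating masses,
$m_{V,1}<m_{A,1}<\dots<m_{V,N}<m_{A,N}$. By the second Weinberg sum rule,
\begin{equation}
\label{PD}
W(z)=\frac{P(z)}{D(z)}\,,\qquad D=\prod_{i=1}^N(z+m_{V,i}^2)(z+m_{A,i}^2),
\qquad\deg P\le2N-2 .
\end{equation}
The sign of $D'$ alternates from pole to pole. So all the $Z_i^{V,A}$ are positive
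exactly when $P$ is positive at all the poles.

\medskip
\noindent{\bf Statement 3.} {\it Let $N\ge3$. Take any alternating masses, any
$f_\pi>0$, any $\Delta_{V\!A}<0$, and any real values of the next $2N-5$
coefficients in Eq.~{\rm(\ref{ope})}. Then some admissible QQM has these
resonances and satisfies the first $2N-2$ sum rules exactly. For arbitrary values
of the coefficients, the number $2N-2$ cannot be increased.}
\medskip

Indeed, the first sum rule fixes $P(0)=4f_\pi^2D(0)>0$. The $2N-4$ OPE
coefficients fix the terms $z^{2N-2},\dots,z^3$ of $P$, and the leading
coefficient is $-\Delta_{V\!A}>0$. Give the term $z$ any coefficient. The ratio
$P(z)/z^2$ is then bounded below for real $z\ne0$. A sufficiently large coefficient
of $z^2$ therefore makes $P$ positive on the whole real axis. The residues are
positive, conditions (i)--(iii) hold, and Statement~1 applies.

One more sum rule would fix the coefficient of $z^2$ as well, and could make it
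arbitrarily negative. Then $P(m_{V,1}^2)+P(-m_{V,1}^2)<0$, whatever the
coefficient of $z$. This contradicts either (iii) or $Z_1^V>0$, and so proves the
last assertion.

Thus no finite set of $V-A$ sum rules forces the excited states of the
multichannel QQM to be nearly degenerate. The third sum rule fixes only the average
$(e,Ke)$. This extends to a quark Lagrangian the conclusion reached
in~\cite{cgp} for a Regge ansatz.

For the four sum rules of~\cite{aaa2} and realistic inputs, two pairs of
resonances are enough. The sum rules determine Eq.~(\ref{PD}) completely:
\begin{equation}
\label{two}
P=|\Delta_{V\!A}|\,(z^2+p_1z+p_0),\qquad p_1=\sum m^2-m_0^2,\qquad
p_0=\frac{4f_\pi^2}{|\Delta_{V\!A}|}\prod m^2,
\end{equation}
where the sum and the product run over the four resonances. We use the
experimental masses given in the Table, $f_\pi=90$~MeV, and the values
of~\cite{aaa2},
$$
\langle\bar qq\rangle=-(250\ \mbox{MeV})^3,\qquad\alpha_s=0.9,\qquad
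m_0^2=0.8\ \mbox{GeV}^2 .
$$
Then $|\Delta_{V\!A}|=0.011045$~GeV$^6$, $p_1=6.142$~GeV$^2$ and
$p_0=15.19$~GeV$^4$. Since $p_1^2<4p_0$, the polynomial $P$ is positive on the
real axis and Statement~1 applies. The same is true throughout the range
$-0.8<m_0^2/\mbox{GeV}^2<14.7$.

The residues of Eq.~(\ref{two}) are listed in the Table. They give
$Z_1=0.1805$~GeV$^4$, that is, $\Lambda=1.33$~GeV. In this example the
matrices~(\ref{h0}) can be written down directly. With $e_0=(1,0)$, and in
GeV$^2$,
\begin{equation}
H_V^0=\begin{pmatrix}1.769&0.666\\0.666&0.970\end{pmatrix},\qquad
H_A^0=\begin{pmatrix}1.830&0.522\\0.522&2.373\end{pmatrix}.
\end{equation}
Their difference has the eigenvalues $\lambda_1=1.418$ and $\lambda_2=0.046$, with
$w_1=0.011$. The step function of Section~4, before the sign reversal, is about
$490$~MeV for $\tau<0.106$ and about $90$~MeV above that point. Equation
(\ref{mbar}) gives $\bar M=130$~MeV, and the rotation $O_\theta$ changes this
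number arbitrarily little. By Eq.~(\ref{cond}), any $|\langle\bar qq\rangle|$ below
about $(260\ \mbox{MeV})^3$ can be obtained. So the input condensate is
reproduced by the same model. All its additional $V,A$ states can be made as
heavy as desired by increasing $T_V$ and $T$.

The splitting $m_{a_1'}-m_{\rho'}$ is here $175$~MeV instead of $60$~MeV. The decay
constants, defined by $Z=4f^2m^2$, are closer to experiment than in the
two-channel model. For the chiral constant one finds
$$
L_{10}=\tfrac14\Big(\sum f_A^2-\sum f_V^2\Big)=-5.6\cdot10^{-3},
$$
to be compared with the phenomenological value $-(5.5\pm0.7)\cdot10^{-3}$ quoted
in~\cite{aaa1}. These numbers follow from the four sum rules for any four-pole
ansatz with the same inputs. What Statement~1 adds is that the
Lagrangian~(\ref{lag}) generates them.

The result has the following limits. It concerns the model with the approximations
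of Section~1. As in~\cite{aaa2}, the fitted masses are comparable with $\Lambda$,
so the omitted $1/\Lambda^2$ terms need not be small numerically. Our proof gives
no practical estimate of $n$, and it does not require $M(\tau)$ to be monotonic.
The masses are inputs, and the logarithmic terms of the OPE are not reproduced.
Finally, additional form factors do not improve the scalar test. If the
$\pi$--$a_1$ mixing is neglected, the $S,P$ correlators are
$Z_0(e,(z+H_{S,P})^{-1}e)$, with $Z_0=N_c\Lambda^4/2\pi^2$ and
$H_S-H_P=\frac23K$. Hence for every $n$
\begin{equation}
\sum Z_i^Sm_{S,i}^2-\sum Z_i^Pm_{P,i}^2=\tfrac23Z_0\,(e,Ke)
=\tfrac{16}{9}\,|\Delta_{V\!A}|,
\end{equation}
whereas the OPE used in~\cite{aaa2} gives $\frac32|\Delta_{V\!A}|$. This mismatch
by the factor $27/32$ was found for $n=2$ in~\cite{aaa1,aa} and ascribed there to
the two-resonance approximation. We see that it does not depend on the number of
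resonances.

In summary, the QQM imposes on a finite $V,A$ spectrum of three or more resonances
only the Weinberg sum rules, the sign of the dimension-six term and Witten's
inequality. Each of these is expected to hold in QCD. With sufficiently many form
factors the model passes the fourth CSR sum rule, and any finite number of the
higher ones as well.

\begin{table}[tbph]
\caption{Residues and decay constants which satisfy the first four $V-A$ sum
rules. The masses are the experimental values listed in~\cite{aaa2}, rounded. The
last two columns are taken from~\cite{aaa1}.}
\vspace{4mm}
\begin{center}
\begin{tabular}{|cc|cc|cc|}
\hline
Particle & Input, MeV & $Zm^2$, GeV$^4$ & $f$ & $f$, two-channel & $f$, exp.\\
\hline
$\rho$   & 770  & 0.04386 & 0.177 & 0.15 & $0.20\pm0.01$\\
$\rho'$  & 1465 & 0.13667 & 0.086 &      & \\
\hline
$a_1$    & 1230 & 0.13188 & 0.120 & 0.06 & $0.10\pm0.02$\\
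$a_1'$   & 1640 & 0.04865 & 0.041 &      & \\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
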